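\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qf}{q_{\mathrm{f}}}
\newcommand{\be}{\bar{e}}
\newtheorem{pbm}{Problem}

\title{On the Existence of Equilibria in Shortest-Path Games with Negative Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider turn-based multiplayer games on finite graphs in which each player wants to reach his target at the least total cost, and in which edges may carry negative weights. Such a game may have no pure Nash equilibrium, and it was not known whether one can decide if it has one. We prove that this problem is undecidable for three players, even with a common target and weights in $\{-1,0,1\}$, and that it is PSPACE-complete for two players. The undecidability result also holds for subgame perfect equilibria. When a Nash equilibrium exists, exponential memory suffices with two players, whereas no computable amount of memory suffices with three.
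\end{abstract}

\section{Introduction}

\paragraph{General framework.}
Games on graphs are a standard model for systems made of several components, each with an objective of its own. The vertices are the states of the system, the players are the components, and a stable joint behavior is described by an equilibrium. One of the simplest quantitative objectives is to reach a target while paying as little as possible on the way. The resulting games are called \emph{shortest-path games}, or min-cost reachability games.

\paragraph{Negative weights.}
If all weights are non-negative, a turn-based shortest-path game always has a Nash equilibrium. Many resources, such as money or energy, can however be earned as well as spent. Brihaye, Dhar, Geeraerts, Haddad and Monmege~\cite{BDGHM16} studied shortest-path games with arbitrary integer weights in order to model a smart grid. They showed that a Nash equilibrium may fail to exist, and that one exists if the weights of finite paths are bounded from below. For the other games they proposed a heuristic, and noted that it does not always succeed. This leaves open whether any algorithm can tell which games have an equilibrium. As far as we know, the question has remained unanswered for every number $k\geq 2$ of players. We answer it for every~$k$.

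\paragraph{Related work.}
Finite-memory Nash equilibria for positive weights were obtained by Brihaye, Bruy\`ere and De Pril~\cite{BBD14}. Their equilibria follow a prefix and then a repeated cycle, and punish the first player who deviates; we use profiles of the same shape. Existence for non-negative weights and bounds on the memory are studied in~\cite{BDS13,M24}, and memoryless equilibria of two-player games with positive weights in~\cite{BEGV24}. Zero-sum games with integer weights are solved in~\cite{BGHM17}.

Several neighboring problems are known to be undecidable. One is the existence of an equilibrium \emph{satisfying a payoff constraint}, in stochastic games~\cite{UW11} and in energy games~\cite{BRB23}. Another is non-cooperative rational synthesis in shortest-path games with integer weights~\cite{BGR24}, where one player must do well against all rational responses of the others. Our problem involves no constraint, no chance and no such alternation of quantifiers. From~\cite{UW11,BRB23} we borrow the device of testing a counter by offering a player the option to quit.

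\paragraph{Our contribution.}
We prove that the existence of a Nash equilibrium is undecidable for three players (Theorem~\ref{thm:three}), and PSPACE-complete for two (Theorem~\ref{thm:two}). The first result also covers subgame perfect equilibria. We then give two complements. The problem is EXPSPACE-complete, for an arbitrary number of players, if each player can always force a visit to his target (Theorem~\ref{thm:force}). In total-payoff games, the existence of a Nash equilibrium with a prescribed payoff is undecidable already for two players (Theorem~\ref{thm:total}).

The main proofs go through machines with one integer counter per player, in which a counter can only be tested against a lower bound. An exact zero test seems to need two such counters, so that four players would be needed to simulate a Minsky machine. We show that three counters are enough, by means of a linear quantity that keeps a trace of every inexact test. This is in the spirit of the controlling counters of~\cite{CO21}, but it uses no additional counter. With two counters, we show that every reachable state is reachable by a run of exponential length.

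\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} introduces the games and relates their equilibria to counter systems. Sections~\ref{sec:three} and~\ref{sec:two} deal with three and two players respectively. The two complements are proved in Section~\ref{sec:ext}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

Vectors are compared componentwise, and $x[i]$ is the $i$-th coordinate of~$x$. We write $e_i$ for the $i$-th unit vector, $\mathbf 1$ for the all-ones vector, and $\be_i=\mathbf 1-e_i$.

\begin{definition}
A \emph{shortest-path game} $\G$ consists of
\begin{itemize}
\item a set of players $\Pi=\{1,\dots,k\}$,
\item a finite directed graph $(V,E)$ in which every vertex has a successor, a partition $(V_i)_{i\in\Pi}$ of $V$, and an initial vertex $v_0$,
\item a weight function $w\colon E\to\Z^k$, written in binary, and
\item a target $T_i\subseteq V$ for each player $i$.
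\end{itemize}
It has a \emph{common target} if all the sets $T_i$ are the same singleton.
\end{definition}

We let $W\geq 1$ bound the absolute values of the weights. A \emph{play} is an infinite path $\rho=\rho_0\rho_1\ldots$, and $\rho_{\geq t}$ is its suffix from position~$t$. A \emph{history} is a finite path from~$v_0$. If $l$ is the first position with $\rho_l\in T_i$, then $\Cost_i(\rho)=\sum_{t<l}w(\rho_t,\rho_{t+1})[i]$. If there is no such position, then $\Cost_i(\rho)=+\infty$.

A \emph{strategy} of player $i$ maps each history ending in $V_i$ to a successor of its last vertex. As in~\cite{BDGHM16}, all strategies are pure. A strategy has \emph{memory} $m$ if an automaton with output and $m$ states computes it, and it is \emph{memoryless} if it depends only on the last vertex. A \emph{profile} consists of one strategy per player, and its \emph{outcome} is the play from $v_0$ that it produces.

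\begin{definition}
A profile is a \emph{Nash equilibrium} if no player can lower the cost that he pays for the outcome by changing only his own strategy. It is a \emph{subgame perfect equilibrium} if the same holds, for every history $h$, when the play is made to begin with~$h$.
\end{definition}

\begin{example}\label{ex:none}
The following is a variant of~\cite[Example~3]{BDGHM16}. Player $i\in\{1,2\}$ owns a vertex $d_i$. There he can either move to the common target with weight $(0,0)$, or move to $d_{3-i}$ with weight $(-1,-1)$. The game starts in~$d_1$. If nobody moves to the target, player~1 prefers to do so at once. If player $i$ moves to the target, he gains by passing once more and stopping at his next turn, if there is one. So there is no Nash equilibrium.
\end{example}

We address the following two questions.

\begin{pbm}\label{pb:exist}
Can one decide whether a given shortest-path game has a Nash equilibrium (resp.\ a subgame perfect equilibrium)?
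\end{pbm}

\begin{pbm}\label{pb:memory}
If a shortest-path game has a Nash equilibrium, how much memory is needed to implement one?
\end{pbm}

\subsection{Values and Outcomes of Equilibria}

The \emph{value} $\val_i(v)\in\Z\cup\{-\infty,+\infty\}$ is the infimum of the costs that player $i$ can guarantee from $v$ against the coalition of all other players. The next two statements are known, and we include their short proofs.

\begin{proposition}[\cite{BGHM17}]\label{prop:val}
The coalition against player $i$ has a memoryless strategy $\tau_i$ such that $\Cost_i(\rho)\geq\val_i(\rho_0)$ for every play $\rho$ consistent with $\tau_i$. Finite values have absolute value at most $|V|W$, and all values can be computed in polynomial space.
\end{proposition}

\begin{proof}
Let $f_0$ be $0$ on $T_i$ and $+\infty$ elsewhere. Let $f_{t+1}$ be $0$ on $T_i$. For $v\notin T_i$, let $f_{t+1}(v)$ be the minimum (if $v\in V_i$) or the maximum (otherwise) of $w(v,v')[i]+f_t(v')$ over the successors $v'$. The sequence is non-increasing, and its limit $f$ is a fixed point of this recurrence. Player $i$ can guarantee $f_t(v)$ for each $t$, so $\val_i\leq f$.

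Let $\tau_i$ choose a maximizing successor for $f$. Every edge $(v,v')$ consistent with $\tau_i$, with $v\notin T_i$, satisfies $f(v)\leq w(v,v')[i]+f(v')$. Hence a play $\rho$ consistent with $\tau_i$ costs at least $f(\rho_0)$, and $\val_i=f$.

It follows that $\val_i(v)$ is the maximum, over the memoryless strategies of the coalition, of the distance from $v$ to $T_i$ in the graph that the strategy induces. A finite distance is the weight of a simple path, and these strategies can be enumerated in polynomial space. \qed
\end{proof}

\begin{lemma}[see \cite{BDGHM16,BBD14}]\label{lem:outcome}
A play $\rho$ from $v_0$ is the outcome of a Nash equilibrium if and only if
\begin{equation}\label{eq:cons}
\Cost_i(\rho_{\geq t})\leq\val_i(\rho_t)\quad\text{for all $i$ and $t$ such that $\rho_0\ldots\rho_t$ avoids $T_i$.}
\end{equation}
If moreover $\rho=\alpha\beta^\omega$, the equilibrium can be chosen with memory $O(|\alpha\beta|+k)$.
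\end{lemma}

\begin{proof}
If \eqref{eq:cons} fails for $i$ and $t$, player $i$ profits by switching at position $t$ to a strategy that guarantees less than $\Cost_i(\rho_{\geq t})$. Conversely, assume \eqref{eq:cons}. Let the players follow $\rho$, and switch to $\tau_i$ if player $i$ is the first to deviate. Suppose that he does so at position $t$. If $T_i$ has already been visited, his cost is unchanged. Otherwise the rest of the play is consistent with $\tau_i$, and costs him at least $\val_i(\rho_t)\geq\Cost_i(\rho_{\geq t})$. The memory stores a position in $\alpha\beta$ or the name of the deviator. \qed
\end{proof}

\subsection{Counter Systems with One-Sided Tests}

\begin{definition}
A \emph{$k$-system} is a triple $\A=(Q,\Delta,g)$, where $Q$ is a finite set of states, $\Delta\subseteq Q\times\Z^k\times Q$ is a finite set of transitions, and $g\colon Q\to(\Z\cup\{-\infty\})^k$ gives the \emph{thresholds}. A state $q$ \emph{tests} counter $i$ if $g(q)[i]$ is finite. A \emph{configuration} is a pair $(q,x)\in Q\times\Z^k$ with $x\geq g(q)$. A \emph{run} is a finite sequence of configurations $(q_t,x_t)$ such that $(q_t,x_{t+1}-x_t,q_{t+1})\in\Delta$ for all~$t$.
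\end{definition}

Runs are \emph{monotone}: the transitions of a run from $(q,x)$ also form a run from $(q,x')$ when $x'\geq x$. If all thresholds are $0$, the system is a vector addition system with states, or \emph{$k$-VASS}. In general a counter can be arbitrarily negative between two tests.

We now read plays backwards, using counter $i$ to store the opposite of what player $i$ still has to pay. Let $L\subseteq\Pi$ be a guess for the set of players who never reach their targets, and let $U_L$ be the set of vertices $v$ with $\val_i(v)=+\infty$ for all $i\in L$. The $k$-system $\A_L$ is defined as follows.
\begin{itemize}
\item Its states are the pairs $(v,P)$ with $v\in U_L$, $L\subseteq P\subseteq\Pi$ and $\val_i(v)\neq-\infty$ for all $i\in P$.
\item The threshold of counter $i$ at $(v,P)$ is $-\val_i(v)$ if $i\in P$, and $-\infty$ otherwise.
\item If $(v,v')\in E$ and $P'=\{i\in P\mid v'\notin T_i\}$, there is a transition from $(v',P')$ to $(v,P)$, provided both are states. It adds $-w(v,v')[i]$ to each counter $i\in P\setminus L$, and leaves the other counters unchanged.
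\end{itemize}
A \emph{source} is a state $(v,L)$ such that some infinite path from $v$ stays in $U_L$. The \emph{goal} is $(v_0,\{i\mid v_0\notin T_i\})$.

\begin{lemma}\label{lem:system}
The game $\G$ has a Nash equilibrium if and only if, for some $L$, the system $\A_L$ has a run from a source, with all counters $0$, to the goal. A run of length $m$ yields an equilibrium with memory $O(m+|V|+k)$.
\end{lemma}

\begin{proof}
Let $\rho$ satisfy \eqref{eq:cons}. Let $P_t$ be the set of players whose target is avoided by $\rho_0\ldots\rho_t$, let $L=\bigcap_tP_t$, and choose $m$ with $P_m=L$. By \eqref{eq:cons}, $\rho$ stays in $U_L$ and $(\rho_m,P_m),\dots,(\rho_0,P_0)$ is a path of $\A_L$ from a source to the goal. Starting from $0$, the value of counter $i$ at $(\rho_t,P_t)$ is $-\Cost_i(\rho_{\geq t})$ for $i\in P_t\setminus L$, and $0$ for the other players. So the thresholds are respected, again by \eqref{eq:cons}.

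Conversely, reverse a run into a history, and extend it by a simple path in $U_L$ followed by a repeated cycle. The set $U_L$ avoids the targets of the players in $L$, so the counters have the same meaning as above and the play satisfies \eqref{eq:cons}. We conclude by Lemma~\ref{lem:outcome}. \qed
\end{proof}

In particular, the games that have a Nash equilibrium form a recursively enumerable set, and each of them has a finite-memory equilibrium.

\section{Three-Player Games}\label{sec:three}

This section answers Problem~\ref{pb:exist} negatively.

\begin{theorem}\label{thm:three}
For three-player shortest-path games with a common target and weights in $\{-1,0,1\}$, the existence of a Nash equilibrium is $\Sigma^0_1$-complete, and the existence of a subgame perfect equilibrium is undecidable.
\end{theorem}

The proof has two steps. Proposition~\ref{prop:game} turns a $k$-system into a $k$-player game. An equilibrium of this game only provides an approximate run, in which the counters may grow spontaneously, so we need systems in which such errors are impossible. Proposition~\ref{prop:fractran} shows that such systems can simulate any program with three counters.

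\subsection{From Systems to Games}

Let $k\geq2$, and consider a $k$-system with two distinguished states $\qin$ and $\qf$. We call it \emph{simple} if
\begin{itemize}
\item each state tests at most one counter, and all thresholds are at most $0$,
\item $\qf$ tests no counter and has no outgoing transition, and
\item from every state, some path leads to $\qf$ or to a testing state.
\end{itemize}
A \emph{solution} is a run from $(\qin,0)$ to $(\qf,0)$. A \emph{loose run} is a sequence of configurations $(q_0,x_0),\dots,(q_m,x_m)$, together with transitions $(q_t,u_t,q_{t+1})$, such that
\[
q_0=\qin,\qquad x_0\geq0,\qquad x_{t+1}\geq x_t+u_t\ \text{ for } t<m,\qquad x_m\leq0 .
\]
The system is \emph{rigid} if, in every loose run, all these inequalities are equalities.

\begin{proposition}\label{prop:game}
From a simple $k$-system $\A$ one can construct in polynomial time a $k$-player game $\G_\A$ with a common target such that:
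\begin{enumerate}
\item[$(i)$] if $\A$ has a solution, then $\G_\A$ has a finite-memory subgame perfect equilibrium;
\item[$(ii)$] if $\A$ is rigid and $\G_\A$ has a Nash equilibrium, then $\A$ has a solution.
\end{enumerate}
\end{proposition}

\begin{proof}
The vertices are the states of $\A$, its transitions, and new vertices $d_1,d_2,b_1,\dots,b_k$. The initial vertex is $d_1$. The target is $\qf$, which has a loop of weight $0$. The vertices $d_i$ and $b_i$ and the states that test counter $i$ belong to player $i$. The other states belong to player~1. A transition belongs to player~2 if its origin belongs to player~1, and to player~1 otherwise. The edges are as follows.
\begin{itemize}
\item A transition $\delta=(q,u,q')$ owned by player $j$ gives an edge $q\to\delta$ of weight $u$, a loop on $\delta$ of weight $\be_j$, and an edge $\delta\to q'$ of weight $0$.
\item A state $q$ that tests counter $i$ with threshold $-\theta$ has an \emph{exit} $q\to\qf$ of weight $\be_i+\theta e_i$.
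\item For $i\in\{1,2\}$, there are edges $d_i\to\qf$ of weight $0$, $d_i\to d_{3-i}$ of weight $-e_1-e_2$, and $d_i\to b_{3-i}$ of weight $-e_i$.
\item Each $b_i$ has an exit $b_i\to\qf$ of weight $\be_i$. Edges of weight $0$ lead from $b_1$ and from $b_2$ to the first vertex of a path $b_3\to\dots\to b_k\to\qin$ of zero-weight edges. For $k=2$ this path is just $\qin$.
\end{itemize}
Thus $d_1$ and $d_2$ form the game of Example~\ref{ex:none}, with one more option for each player.

\smallskip
$(i)$ A solution gives a path $\pi$ from $\qin$ to $\qf$ in $\G_\A$ that uses no loop and no exit. Its weight is $0$, and its suffix from the $t$-th configuration $(q_t,x_t)$ has weight $-x_t$.

We assign to each vertex $v$ that is not a state a \emph{plan} $P_v$, which is a path from $v$ to $\qf$. The plan of $b_i$ goes to $\qin$ and follows $\pi$. The plan of $d_i$ goes to $b_{3-i}$ and follows the plan of that vertex. The plan of a transition $\delta$ loops $K$ times on $\delta$, for a constant $K$ chosen below, and continues with a fixed \emph{tail}. The tail uses no loop, proceeds until it first meets $\qf$ or a testing state, and takes the exit in the latter case.

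The players follow the current plan, which is initially $P_{d_1}$. If the owner of a transition leaves it too early, the remaining loops are dropped. If he loops once too often, the plan is unchanged. After any other departure from the plan, the new vertex $v$ is $\qf$, a vertex $d_i$ or a transition; in the last two cases the plan becomes $P_v$. This profile has finite memory.

We check that a single departure by a player $i$ never lowers his cost.
\begin{itemize}
\item At a transition, the loop costs him nothing and the rest of the plan is unchanged.
\item At $d_i$, the plan costs him $-1$. Moving to $\qf$ costs $0$, and moving to $d_{3-i}$ costs $-1$.
\item At $b_i$, both the plan and the exit cost him $0$.
\item At a state $q$, the plan is a suffix of $\pi$ or of a tail, so its cost is bounded independently of $K$. An unplanned move to a transition is followed by $K$ loops of another player, each of which costs him $1$. For $K$ large enough, none of these moves is profitable. An exit can be unplanned only if the plan is a suffix of $\pi$. The exit then costs $\theta$, while the plan costs $-x_t[i]\leq\theta$.
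\end{itemize}
After every history the profile leads to $\qf$. A profitable deviation would therefore reach $\qf$ too, after finitely many departures. Undoing these one by one, starting from the last, never increases the cost of the deviator. So the profile is subgame perfect.

\smallskip
$(ii)$ The exits give $\val_i(b_i)\leq0$, and $\val_i(q)\leq\theta$ if $q$ tests counter $i$ with threshold $-\theta$. Moreover $\val_i(d_i)\leq-1$: player $i$ moves to $d_{3-i}$, and moves to $\qf$ if the play then comes to $d_i$ or $b_i$.

Let $\rho$ satisfy \eqref{eq:cons}. It reaches $\qf$, since $\val_1(d_1)<+\infty$. Let $d_i$ be its last vertex in $\{d_1,d_2\}$. By \eqref{eq:cons} the next vertex is not $\qf$, so it is $b_{3-i}$. Let $C$ be the vector of costs of the suffix from $b_{3-i}$. Condition \eqref{eq:cons} at $d_i$ and at $b_{3-i}$ gives $C[1]\leq0$ and $C[2]\leq0$. Thus $C$ is none of the vectors $\be_j$, and $\rho$ takes no exit at a vertex $b_j$. It passes through $b_3,\dots,b_k$, which gives $C\leq0$, and arrives at $\qin$.

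Let $q_0,\dots,q_m$ be the states that $\rho$ visits, up to the one where it takes an exit if it takes one, and up to $\qf$ otherwise. Let $-x_t$ be the vector of costs of the suffix from $q_t$. Then $x_0=-C\geq0$, and $x_t\geq g(q_t)$ by \eqref{eq:cons}. Since loops have non-negative weights, $x_{t+1}\geq x_t+u_t$, where $u_t$ labels the transition taken. Finally, $x_m=0$ if $q_m=\qf$, and $x_m=-\be_j-\theta e_j$ if an exit is taken. So we have a loose run. By rigidity it is a run with $x_0=x_m=0$. Hence no exit is taken, and it is a solution. \qed
\end{proof}

\subsection{A Rigid System with Three Counters}

A \emph{Fractran program} $F$ is a non-empty finite list of positive rationals. For an integer $n\geq1$, let $F(n)=fn$, where $f$ is the first member of the list such that $fn$ is an integer. If there is none, $F(n)$ is undefined. The program \emph{halts} on $n$ if some iterate of $F$ is undefined at $n$. Deciding whether $F$ halts on a given $n$ is $\Sigma^0_1$-complete~\cite{C87}. Deciding whether it halts on all $n\geq1$ is $\Pi^0_2$-complete~\cite{EGH09}.

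Let $D$ be the product of the denominators. We call $r\in\{1,\dots,D\}$ \emph{live} if $F(r)$ is defined, and then write $D_r=D\cdot F(r)/r$, which is an integer. For all $m\geq0$, we have $F(r+Dm)=F(r)+D_rm$ if $r$ is live, and $F(r+Dm)$ is undefined otherwise.

\begin{proposition}\label{prop:fractran}
From $F$ and $n_0\geq1$ one can compute a simple and rigid $3$-system that has a solution if and only if $F$ halts on $n_0$.
\end{proposition}

\begin{proof}
We use the vectors
\begin{align*}
a_1&=(1,-1,0), & a_2&=(0,1,-1), & a_3&=(-1,0,2),\\
\ell_1&=(1,1,1), & \ell_2&=(2,1,1), & \ell_3&=(2,2,1).
\end{align*}
With indices taken modulo $3$, the vector $\ell_i$ is orthogonal to $a_i$ and $a_{i+1}$, and $a_i[i]\neq0=a_{i+1}[i]$. Moreover
\begin{equation}\label{eq:ell}
\ell_2=\ell_1+e_1,\qquad \ell_3=\ell_2+e_2,\qquad 2\ell_1=\ell_3+e_3 .
\end{equation}
The current integer $n$ is stored as $na_1$, and is moved to $a_2$, then to $a_3$, and back to $a_1$.

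The states are $\qin,\qf,c_1,c_2,c_3,z_1,z_2,z_3$, and $s_r$ for $1\leq r\leq D$. The state $z_i$ tests counter $i$ with threshold $0$, and there are no other tests. The transitions are $\qin\xrightarrow{n_0a_1}c_1$ and
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
c_1\xrightarrow{-ra_1+F(r)a_2}s_r & s_r\xrightarrow{-Da_1+D_ra_2}s_r & s_r\xrightarrow{0}z_1 & (r\text{ live}),\\[2pt]
c_1\xrightarrow{-ra_1}s_r & s_r\xrightarrow{-Da_1}s_r & s_r\xrightarrow{0}\qf & (r\text{ not live}),\\[2pt]
z_1\xrightarrow{0}c_2 & c_2\xrightarrow{-a_2+a_3}c_2 & c_2\xrightarrow{0}z_2, &\\[2pt]
z_2\xrightarrow{0}c_3 & c_3\xrightarrow{-a_3+a_1}c_3 & c_3\xrightarrow{0}z_3 & z_3\xrightarrow{0}c_1 .
\end{array}
\]
This system is simple.

\smallskip
\emph{Rigidity.} Let $\ell(q)=\ell_2$ for $q\in\{c_2,z_2\}$, let $\ell(q)=\ell_3$ for $q\in\{c_3,z_3\}$, and let $\ell(q)=\ell_1$ for all other states. Given a loose run, put
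\[
\Phi_t=\ell(q_t)\cdot x_t,\qquad \varepsilon_t=\ell(q_{t+1})\cdot(x_{t+1}-x_t-u_t)\geq0 .
\]
A transition that does not start in some $z_i$ preserves $\ell(q)$, and its label is orthogonal to $\ell(q)$. Together with \eqref{eq:ell}, this gives
\[
\Phi_{t+1}=\varepsilon_t+
\begin{cases}
\Phi_t+x_t[i] & \text{if $q_t=z_i$ with $i\in\{1,2\}$,}\\
(\Phi_t+x_t[3])/2 & \text{if $q_t=z_3$,}\\
\Phi_t & \text{otherwise.}
\end{cases}
\]
We have $\Phi_0\geq0$, and $x_t[i]\geq0$ whenever $q_t=z_i$. So $\Phi_t\geq0$ for all $t$, and once $\Phi_t$ is positive it remains positive. But $\Phi_m\leq0$, because $x_m\leq0$. Hence every $\Phi_t$ and every $\varepsilon_t$ is zero. As the vectors $\ell_i$ have positive coordinates, $x_0=x_m=0$ and $x_{t+1}=x_t+u_t$ for all $t<m$. This proves rigidity. It also shows that in a solution, \emph{counter $i$ is exactly $0$ at every visit to $z_i$}.

\smallskip
\emph{Simulation.} Suppose that a solution visits $(c_1,na_1)$ with $n\geq1$, moves to $s_r$, and loops there $m$ times. If $r$ is not live, it ends with the counters $(n-r-Dm)a_1$. Then $n=r+Dm$, and $F(n)$ is undefined. If $r$ is live, it reaches $z_1$ with the counters
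\[
(n-r-Dm)\,a_1+(F(r)+D_rm)\,a_2 .
\]
The first coordinate is $0$, so $n=r+Dm$ and the counters equal $F(n)a_2$. In the same way, the tests at $z_2$ and $z_3$ force exactly $F(n)$ loops on $c_2$ and on $c_3$. The run thus returns to $c_1$ with the counters $F(n)a_1$. So a solution exists only if $F$ halts on $n_0$. Conversely, if $F$ halts on $n_0$, these choices define a solution. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:three}]
By Propositions~\ref{prop:game} and~\ref{prop:fractran}, we can compute from $F$ and $n_0$ a three-player game with a common target that has a subgame perfect equilibrium if $F$ halts on $n_0$, and no Nash equilibrium otherwise. Replacing each edge by a path without choices brings the weights into $\{-1,0,1\}$ and preserves both properties. Membership in $\Sigma^0_1$ follows from Lemma~\ref{lem:system}. \qed
\end{proof}

The same reduction applies to any solution concept that lies between the two notions of equilibrium. It extends to more than three players by adding players who own no vertex. It also settles Problem~\ref{pb:memory} for three players.

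\begin{corollary}
There is no computable function $B$ such that every three-player game $\G$ with a Nash equilibrium has one with memory at most $B(\G)$.
\end{corollary}

\begin{proof}
Whether a finite-memory profile is a Nash equilibrium can be decided by one shortest-path computation per player, in the product of the graph with the automata of the others. Given $B$, we could try all profiles with memory at most $B(\G)$, which contradicts Theorem~\ref{thm:three}. \qed
\end{proof}

\section{Two-Player Games}\label{sec:two}

We now show that three players are necessary for the undecidability of Nash equilibria.

\begin{theorem}\label{thm:two}
The existence of a Nash equilibrium in two-player shortest-path games is PSPACE-complete, and hardness holds with a common target. If an equilibrium exists, there is one whose memory is at most exponential in the size of the game.
\end{theorem}

The upper bounds follow from Lemma~\ref{lem:system} and the next proposition. Throughout this section, systems have at most $n$ states, and $M\geq2$ bounds the absolute values in their transitions and finite thresholds.

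\begin{proposition}\label{prop:short}
If a state of a $2$-system is reachable from a configuration $(\qin,0)$, then it is reachable by a run of length $(nM)^{O(n)}$.
\end{proposition}

The difficulty is that the counters have no lower bound, and a run may have to go ever more deeply into debt on one counter in order to pass a test on the other. We first show that every reachable state can be reached with an exponential debt (Lemma~\ref{lem:debt}). A configuration in which \emph{both} debts are larger than that is then useless. The remaining runs can be cut into runs of $2$-VASS (Lemma~\ref{lem:cut}), for which the following bound is known.

\begin{theorem}[{\cite[Theorem~16]{ELT16}}]\label{thm:elt}
If a configuration of a $2$-VASS is reachable from another, then it is reachable by a run whose length is polynomial in the number of states and in the largest absolute value occurring in the transitions and in the two configurations.
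\end{theorem}

We begin with one counter.

\begin{lemma}\label{lem:one}
Let $N\geq nM$, $x\geq-N$ and $-\infty\leq z\leq0$. If a $1$-system has a run from $(q,x)$ that ends in a state $s$ with counter at least $z$, then it has such a run of length at most $3nN$.
\end{lemma}

\begin{proof}
Take a shortest such run. At successive visits to a given state the counter strictly increases, since otherwise the part between two visits could be removed by monotonicity. The $j$-th state to appear is first entered from one that appeared earlier, so by induction all its visits have counter at least $x-(j-1)M$.

If the counter reaches a value of at least $nM$, any simple path to $s$ completes the run, so fewer than $n$ steps remain. Before that moment the configurations are distinct, and their counters lie in $[-N-(n-1)M,\,nM-1]$. There are at most $3nN-nM$ of them. \qed
\end{proof}

Let $N_j=nM(4nM)^{j-1}$. We write $(q,x,y)$ for a configuration of a $2$-system.

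\begin{lemma}\label{lem:debt}
The states reachable from $(\qin,0)$ in a $2$-system can be listed as $s_1,s_2,\dots$ in such a way that, for each $j$, some run from $(\qin,0)$ ends in $s_j$ with both counters at least $-N_j$, and visits only $s_1,\dots,s_{j-1}$ before its last configuration.
\end{lemma}

\begin{proof}
Let $s_1=\qin$. Suppose that $S=\{s_1,\dots,s_j\}$ has been defined and that some other state is reachable. Take a run $(q_t,x_t,y_t)_{t\leq m}$ from $(\qin,0)$ in which only the last state $s$ is outside $S$, and let $s_{j+1}=s$. If $s$ tests both counters, this run is suitable. So assume by symmetry that $s$ does not test counter~2.

Let $t<m$ be the last position at which counter~2 is tested, or $t=0$ if there is none. Then $y_t\geq-M$. We claim that some run within $S$ reaches a configuration $(q_t,x,y)$ with
\[
x\geq\max(x_t,-N_j)\quad\text{and}\quad y\geq-N_j .
\]
If $x_t\geq-N_j$, take the prefix of our run. Otherwise take the run that the induction hypothesis provides for $q_t\in S$.

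Consider the $1$-system formed by counter~1 and by the transitions that our run uses after position $t$. It has a run from $(q_t,x)$ to $s$, since $x\geq x_t$. By Lemma~\ref{lem:one} it has one of length at most $3nN_j$. None of these transitions leaves $s$, and they only enter states of $S\cup\{s\}$ that do not test counter~2. So we obtain a run of the $2$-system from $(q_t,x,y)$ that stays in $S$ until it ends in $s$. Its final counters are at least $-N_j-3nMN_j\geq-N_{j+1}$. \qed
\end{proof}

\begin{lemma}\label{lem:cut}
Let $N\geq nM$. Suppose that a run of a $2$-system starts with both counters in $[-N,0]$, ends in a state $s$ with both counters at least $-N$, and has no configuration with both counters below $-N$. Then some run of length $N^{O(1)}$, from the same configuration, ends in $s$ with both counters at least $-N$.
\end{lemma}

\begin{proof}
Let $R=7nMN$, and call a configuration \emph{central} if both counters are at least $-2N$. Let $(q^*,x^*,y^*)$ be the first central configuration of the run in which a counter is at least $R$, or the last configuration if there is none. By removing the parts between equal configurations, we may assume that at most $n(R+2N)^2$ central configurations precede it. These cut the run up to $(q^*,x^*,y^*)$ into $N^{O(1)}$ pieces.

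Consider a piece of more than one step, from $(q,x,y)$ to $(q',x',y')$. In each inner configuration, one counter is below $-2N$ and the other is at least $-N$. Since $M\leq N$, the low counter is the same throughout, say counter~2. It is below $-2N+M\leq-M$ on the whole piece, ends included. Hence no state of the piece tests counter~2.

We build a $2$-VASS whose counters stand for counter~1 plus $2N$ and for the opposite of counter~2. Each transition $(p,(a,b),p')$ used in the piece is simulated by adding $(a-\gamma,-b)$ and then $(\gamma,0)$, through a fresh state. Here $\gamma=2N+g(p')[1]$ if $p'$ tests counter~1, and $\gamma=0$ otherwise. We also put a loop $(-1,0)$ on $q'$. The piece shows that this VASS has a run
\[
\text{from}\quad(q,\;x+2N,\;-y)\quad\text{to}\quad(q',\;\min(x',R)+2N,\;-y').
\]
Its number of states and all the numbers involved are $N^{O(1)}$, so by Theorem~\ref{thm:elt} there is such a run of length $N^{O(1)}$. Erasing the added loops gives a run of the $2$-system from $(q,x,y)$ to $q'$, with final counters at least $(\min(x',R),y')$.

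For every piece but the last, $\min(x',R)=x'$. By monotonicity the new pieces can be concatenated. We get a run of length $N^{O(1)}$ that ends in $q^*$ with counters at least $(\min(x^*,R),\min(y^*,R))$. If $(q^*,x^*,y^*)$ is the last configuration, we are done.

Otherwise, say $x^*\geq R$. We finish as in Rackoff's argument~\cite{R78}, by ignoring the large counter. The $1$-system formed by counter~2 has a run from $(q^*,\min(y^*,R))$ to $s$ with final counter at least $-N$: take the rest of the given run if $y^*\leq R$, and a simple path otherwise. By Lemma~\ref{lem:one}, applied with $2N$, it has one of length at most $6nN$. Along it, counter~1 stays at least $R-6nMN\geq M$, so its tests are passed too. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:short}]
Let $N=N_n$, and let $K=N^{O(1)}$ be the bound of Lemma~\ref{lem:cut}. We show by induction on $j$ that some run of length at most $jK$ from $(\qin,0)$ ends in $s_j$ with both counters at least $-N$.

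Take the run for $s_j$ given by Lemma~\ref{lem:debt}. If no configuration has both counters below $-N$, apply Lemma~\ref{lem:cut}. Otherwise consider the last such configuration. It is not the final one, so its state is $s_i$ for some $i<j$. Replaying the rest of the run from $(s_i,-N,-N)$ only raises the counters, and gives a run to which Lemma~\ref{lem:cut} applies. By monotonicity, the resulting run of length at most $K$ can be appended to the run of length at most $iK$ for $s_i$. Finally, $nK=(nM)^{O(n)}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:two}]
For two players, the four systems $\A_L$ can be computed in polynomial space by Proposition~\ref{prop:val}, and we can take $n=4|V|$ and $M=2|V|W$. By Lemma~\ref{lem:system} and Proposition~\ref{prop:short}, an equilibrium exists if and only if one of them has a run of exponential length from a source to the goal. This gives the bound on the memory. The counters along such a run have polynomially many bits, so it can be guessed step by step in polynomial space.

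For hardness we use reachability in bounded one-counter automata, which is PSPACE-complete~\cite{FJ15}. We are given a graph with integer labels, a bound $b$, both in binary, and two vertices $s$ and $t$. The question is whether some path from $s$ to $t$ has total $0$ and all its partial sums in $[0,b]$.

Replace each vertex $p$ by two states joined by a transition $(p',0,p'')$. The state $p'$ tests counter~1 with threshold $0$, and $p''$ tests counter~2 with threshold $-b$. An edge from $p$ to $r$ with label $a$ becomes the transition $(p'',(a,-a),r')$. Let $\qin=s'$, and add the transition $(t'',0,\qf)$. This $2$-system is simple, and it has a solution if and only if the instance is positive. It is rigid: the sum of the counters never decreases along a loose run, starts at $0$ or above, and ends at $0$ or below. We conclude by Proposition~\ref{prop:game}. \qed
\end{proof}

The last argument also shows that the existence of a subgame perfect equilibrium is PSPACE-hard for two players.

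\section{Extensions of the Model}\label{sec:ext}

\subsection{Targets That Can Be Forced}

The games of Section~\ref{sec:three} have vertices of value $+\infty$, at which a counter escapes all tests. Without such vertices, the problem is decidable for any number of players.

\begin{theorem}\label{thm:force}
For games in which $\val_i(v)<+\infty$ for all $i$ and $v$, with the number of players part of the input, the existence of a Nash equilibrium is EXPSPACE-complete.
\end{theorem}

\begin{proof}
Only $L=\emptyset$ has to be considered in Lemma~\ref{lem:system}. At a state $(v,P)$ of $\A_\emptyset$, every counter in $P$ is tested, and along a run from a source the other counters are $0$. Adding $\val_i(v)$ to each counter $i\in P$ turns $\A_\emptyset$ into a $k$-VASS with $n\leq2^k|V|$ states and numbers bounded by $M=3|V|W$. A reachable state of such a VASS is reachable within $(nM)^{2^{O(k\log k)}}$ steps~\cite{R78,RY86}. So a run can be guessed in exponential space.

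Deciding whether a VASS has a run from $(s,0)$ to a state $t$ is EXPSPACE-hard~\cite{L76}. After reversing all transitions, the question is whether there is a run from $(t,x)$ to $(s,0)$ for some $x\geq0$. Number the counters $3,\dots,k$, and build the following $k$-player game with common target $\top$.
\begin{itemize}
\item Each state $q$ becomes a path $q^k\to\dots\to q^1$ of zero-weight edges. The vertex $q^i$ belongs to player $i$ and has an exit to $\top$ of weight $\be_i$.
\item Each transition $(q,u,q')$ becomes a path of weight $(0,0,u)$ from $q^1$ to $q'^k$, and a path of weight $0$ leads from $s^1$ to $\top$. Each of these paths has one fresh inner vertex, without choice.
\item There is a cycle $d_1\to\dots\to d_k\to d_1$ and an edge $d_1\to t^k$, all these edges having weight $-\mathbf 1$. The vertex $d_i$ belongs to player $i$ and has an exit to $\top$ of weight $0$. The game starts in $d_1$.
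\end{itemize}
Every cycle that avoids $\top$ offers an exit to each player, so no value is $+\infty$. We have $\val_i(q^i)\leq0$. We also have $\val_i(d_i)\leq-1$: player $i$ moves along the cycle and exits at his next turn. An earlier exit by another player costs him $1$ only if it is taken outside the cycle, hence after at least two edges of weight $-\mathbf 1$.

A play satisfying \eqref{eq:cons} therefore reaches $\top$, and leaves the cycle through $d_1\to t^k$. By \eqref{eq:cons} at $d_1$, the suffix from $t^k$ costs player~1 at most $0$, which excludes an exit by any other player. Then \eqref{eq:cons} at $t^2$ excludes an exit by player~1. So the play ends with the path from $s^1$ to $\top$. By \eqref{eq:cons} at the vertices $q^i$, the opposites of the remaining costs of players $3,\dots,k$ are non-negative, and they form the required run.

Conversely, given such a run, let the players move from $d_1$ to $t^k$ and follow it, and let them exit as soon as possible after any deviation. A player $i\geq2$ can only deviate by an exit, which costs him $0$, whereas his remaining cost is at most $0$. Player~1 pays $-1$, and no deviation gives him less. \qed
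\end{proof}

\subsection{Total-Payoff Games}

We finally remove the targets. In a \emph{total-payoff game} the weights are rewards, and player $i$ maximizes $\liminf_{l\to\infty}\sum_{t<l}w(\rho_t,\rho_{t+1})[i]$. Prescribing this limit imposes a lower bound on all late partial sums, which supplies the missing half of a zero test. Two players are then enough for undecidability.

\begin{theorem}\label{thm:total}
Deciding whether a two-player total-payoff game has a Nash equilibrium with payoffs $(0,0)$ is $\Sigma^0_2$-hard.
\end{theorem}

\begin{proof}
Given a Fractran program $F$, consider the following edges, where $r$ ranges over the live residues and $c_0$ is initial:
\[
\begin{array}{c}
c_0\xrightarrow{(1,0)}c_0\xrightarrow{0}c_1\xrightarrow{(-r,F(r))}s_r\xrightarrow{(-D,D_r)}s_r\xrightarrow{0}z_1,\\[3pt]
z_1\xrightarrow{0}c_2\xrightarrow{(1,-1)}c_2\xrightarrow{0}z_2\xrightarrow{0}c_1 .
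\end{array}
\]
Player~2 owns $z_2$, and player~1 owns the other vertices. Subdivide each edge, leaving its reward on the first half, and give the new vertex to the player who does not own the origin of the edge. Each new vertex also has a zero-reward edge to a sink with a loop of reward $(-1,-1)$. Finally, $z_i$ has a zero-reward exit to a sink with a loop of reward $-\be_i$. We show that an equilibrium with payoffs $(0,0)$ exists if and only if $F$ fails to halt on some $n\geq1$. The theorem then follows from~\cite{EGH09}.

Suppose that $F$ does not halt on $n$. Let the play loop $n$ times on $c_0$ and then simulate $F$, so that the sums go from $(n,0)$ at $c_1$ to $(0,F(n))$ at $z_1$, then to $(F(n),0)$ at $z_2$, and so on. Both sums are always non-negative and are infinitely often $0$, so the payoffs are $(0,0)$. An exit at $z_i$ gives player $i$ the payoff $0$. After any other deviation, the play is in the sink of reward $(-1,-1)$ or the opponent can move it there. This defines an equilibrium.

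Conversely, take the outcome of an equilibrium with payoffs $(0,0)$. It enters no sink and does not stay forever on one loop, as otherwise some payoff would be infinite. So it visits $z_1$ and $z_2$ infinitely often. The sum of player $i$ is at most $0$ at $z_i$, since he does not profit from the exit. Both sums are integers with lower limit $0$, so they are eventually non-negative. From some point on, the sum of player $i$ is therefore exactly $0$ at $z_i$. A later visit to $c_1$ with sums $(n,0)$, followed by $m$ loops on $s_r$, then forces $n=r+Dm\geq1$, and the next visit to $c_1$ has sums $(F(n),0)$. So $F$ does not halt on $n$. \qed
\end{proof}

\section{Conclusion and Perspectives}

We have determined for which numbers of players the existence of a pure Nash equilibrium is decidable in turn-based shortest-path games with integer weights. The problem is PSPACE-complete for two players and undecidable from three players on. A finite-memory equilibrium exists whenever an equilibrium does, but its size admits a computable bound only up to two players.

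Some questions remain. For subgame perfect equilibria we proved undecidability with three players, but only PSPACE-hardness with two, and we do not know whether the two-player case is decidable. Our PSPACE lower bound uses binary weights, so the two-player problem may be easier when weights are written in unary. Finally, all our arguments concern pure strategies. With randomization, a test constrains only an expected cost, and the simulation of Section~\ref{sec:three} no longer applies.

\end{document}
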